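\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf THE NORMALIZED CYCLOMATIC QUOTIENT OF GRAPH-WREATH PRODUCTS AND ITS SET OF VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GA}{G^{\alpha}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Proof}{\noindent{\em Proof}. }
\newcommand{\Done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\section{Introduction}

Let $\GA$ be a presentation with $n$ generators, and consider the number of independent circuits per vertex in a finite subgraph of its Cayley graph. The supremum of this number, shifted by $1-n$, is the normalized cyclomatic quotient $\hat\Xi(\GA)$ of Rosenmann \cite{Ros}. For an infinite group it lies in $[1-n,0]$, and $-2\hat\Xi(\GA)$ is the Cheeger constant of the Cayley graph. The main theorem of \cite{Ros} computes $\hat\Xi$ for free products, and another theorem there computes it for direct products. We prove one formula for graph-wreath products which contains both (Theorem~\ref{thMain}). With this formula, and a construction related to it, we then find all the values of $\hat\Xi$. For each $n\geq2$, {\em every} number in $[1-n,0]$ is attained by a torsion-free group with $n$ generators (Theorem~\ref{thRange}). In particular, the Cheeger constants of infinite $4$-regular Cayley graphs fill the interval $[0,2]$. The values attained by finite presentations of infinite groups are exactly the non-positive reals which can be computably approximated from below (Theorem~\ref{thFP}).

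Few Cheeger constants of non-amenable groups have been computed. Beyond \cite{Ros}, the principal examples are the regular hyperbolic tessellations \cite{HJL}, where the values are algebraic. Kassabov and Pak \cite{KP} proved that the spectral radius, the asymptotic entropy and the critical probabilities each take continuum many values on $4$-regular Cayley graphs. Bodart and Osin \cite{BO} found finitely presented groups with transcendental spectral radius, growth rate and entropy. Both arguments need the parameter to change strictly on passing to suitable quotients, and neither identifies the set of values. For the Cheeger constant, strict monotonicity under quotients with non-amenable kernel is left as a conjecture in \cite{KP}. In fact it fails, as an example in \cite[Section~3]{Ros} already shows (see also Example~\ref{exA}), and we rely on exact computation instead. We know of no earlier proof that the Cheeger constant of Cayley graphs takes uncountably many values. Characterizations in the style of Theorem~\ref{thFP} are known for entropies of multidimensional shifts of finite type \cite{HM} and for stable commutator length in recursively presented groups \cite{Heu}.

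Every group below comes with a presentation on finitely many generators, and we write $G$ for $\GA$ when the presentation is clear. A product of groups is generated by the disjoint union of the generating sets of its factors. A presentation is {\em reduced} if no generator represents the identity. We put $1/|G|=0$ for infinite $G$.
\medskip

Our notation for graphs is as follows. The Cayley graph of $\GA=\langle X\mid R\rangle$ has one edge from $g$ to $gx$ for each $g\in G$ and $x\in X$, so an involution gives rise to double edges. For a finite set $S$ of vertices of a graph, $e(S)$ is the number of edges with both ends in $S$. We call $S$ connected if it induces a connected subgraph. A {\em clique} is a set of pairwise adjacent vertices, possibly empty or infinite. A vertex is {\em dominating} if it is adjacent to all the other vertices, and {\em isolated} if it is adjacent to none.

\section{The Density of a Presentation}

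In \cite{Ros}, $\Xi(\GA)$ and $\Psi(\GA)$ are the suprema of $\beta_2/\beta_0$ and of $\beta_2/(\beta_0-1)$ over finite subgraphs of the Cayley graph. Here $\beta_2$ is the cyclomatic number and $\beta_0$ is the number of vertices, which is at least $2$ in the second case. Also $\hat\Xi=1-n+\Xi$. It will be convenient to count edges instead of circuits.

\begin{definition}
{\em
The {\em density} of $\GA$ is
\[
\delta(\GA)=\sup_S\frac{e(S)}{|S|},\qquad S\subseteq G\mbox{ finite and non-empty}.
\]
For a reduced presentation of a non-trivial group we also put
\[
\sigma(\GA)=\sup_S\frac{e(S)}{|S|-1},\qquad S\subseteq G\mbox{ finite},\ |S|\geq2.
\]
}
\end{definition}

Both suprema may be restricted to connected sets. Hence $\sigma=1+\Psi$, and clearly $\sigma\geq\delta$. By \cite[Section~2]{Ros},
\begin{equation}
\hat\Xi(\GA)=\delta(\GA)-n+\frac1{|G|}.
\label{eqXi}
\end{equation}
Exactly $2(n|S|-e(S))$ edges join $S$ to its complement. So for infinite $G$ the Cheeger constant, which is the infimum of this number divided by $|S|$, equals $-2\hat\Xi(\GA)$.

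Suppose that $Y\subseteq X$ generates the subgroup $K$. The edges with labels in $Y$ form a disjoint union of copies of the Cayley graph of $K$. Therefore $\delta(K)\leq\delta(G)$, and at most $\delta(K)|S|$ of these edges lie in any finite $S\subseteq G$.

The next two lemmas isolate arguments which appear, in a different form, in Sections 3 and 5 of \cite{Ros}.

\begin{lemma}
Let $p:{\mathcal H}'\rightarrow{\mathcal H}$ be a map of directed graphs such that distinct edges with the same image have distinct initial vertices and distinct terminal vertices. Let $U$ be a finite set of vertices of ${\mathcal H}'$, and for $j\geq1$ let $T_j=\{v:|U\cap p^{-1}(v)|\geq j\}$. Then $|U|=\sum_j|T_j|$ and $e(U)\leq\sum_je(T_j)$.
\label{lmLevel}
\end{lemma}
\Proof
The equality is clear. The number of edges of $U$ over an edge from $v$ to $v'$ is at most $\min(|U\cap p^{-1}(v)|,|U\cap p^{-1}(v')|)$. This minimum is the number of $j$ for which $T_j$ contains both $v$ and $v'$.
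\Done

\begin{lemma}
For every real $p\geq0$,
\[
\sup_T\frac{e(T)+p}{|T|}=\max\left(\delta(G),\ \max_K\Bigl(|X\cap K|+\frac p{|K|}\Bigr)\right).
\]
Here $T$ runs over the non-empty finite subsets of $G$, $K$ runs over the finite subgroups, and $|X\cap K|$ is the number of generators which lie in $K$. In particular, $\sigma(G)=\delta(G)$ if $G\neq1$ and all the generators have infinite order.
\label{lmAtom}
\end{lemma}
\Proof
Let $\lambda$ be the left hand side. It is at least the right hand side, since $e(K)=|X\cap K|\,|K|$. Suppose that $\lambda>\delta(G)$. The quotient for $T$ is at most $\delta(G)+p/|T|$, so the sets whose quotient is close to $\lambda$ have bounded size. Hence the supremum is attained, and we may choose a set $T\ni1$ of the largest size attaining it.

The function $f(S)=\lambda|S|-p-e(S)$ is non-negative on non-empty sets and is invariant under left translation. It satisfies $f(S\cup S')+f(S\cap S')\leq f(S)+f(S')$. For $g\in T$ the sets $T$ and $gT$ meet, so $f(T\cup gT)=0$, and therefore $gT=T$. Thus $T$ is a finite subgroup, which proves the formula.

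If the generators have infinite order then $|X\cap K|=0$ for all $K$. Taking $p=\delta(G)$ gives $e(T)\leq\delta(G)(|T|-1)$ for all $T$.
\Done

\section{Graph-Wreath Products}

Let $H$ be a group, possibly trivial, with a reduced presentation on the generators $X_0$. Let $H$ act on a simple graph $\Gamma$ with finitely many orbits of vertices $Hv_1,\ldots,Hv_r$. Let $A_1,\ldots,A_r$ be non-trivial groups with reduced presentations on $X_1,\ldots,X_r$, and place a copy $A_v$ of $A_i$ at each $v\in Hv_i$. The {\em graph product} $L$ is the free product of the $A_v$ modulo the relations $[A_v,A_{v'}]=1$ for adjacent $v,v'$. The group $H$ acts on $L$ by permuting the copies, and $G=L\rtimes H$ is the {\em graph-wreath product} (see \cite{KM}). We identify $A_i$ with $A_{v_i}$, and present $G$ on the $n$ generators $X_0\cup X_1\cup\cdots\cup X_r$.

\begin{definition}
{\em
For non-negative reals $w_1,\ldots,w_r$ let
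\begin{equation}
\Phi(w_1,\ldots,w_r)=\sup_{T,Q}\ \frac{e(T)+\sum_{i=1}^rw_i\,|\{h\in T:hv_i\in Q\}|}{|T|},
\label{eqPhi}
\end{equation}
where $T$ runs over the non-empty finite subsets of the Cayley graph of $H$ and $Q$ runs over the cliques of $\Gamma$.
}
\end{definition}

We may take $Q$ finite. We may also take $T$ connected, since for fixed $Q$ the numerator and the denominator are additive over the components of $T$.

\begin{theorem}
Put $w_i=\delta(A_i)$ if $v_i$ is dominating, and $w_i=\sigma(A_i)$ otherwise. Then
\begin{equation}
\Phi(\delta(A_1),\ldots,\delta(A_r))\leq\delta(G)\leq\Phi(w_1,\ldots,w_r).
\label{eqBounds}
\end{equation}
Suppose further that each $i$ satisfies at least one of the following conditions.
\begin{description}
\item[(a)] $\sigma(A_i)=\delta(A_i)$, which holds if the generators $X_i$ have infinite order.
\item[(b)] $v_i$ is dominating.
\item[(c)] $v_i$ is isolated and has trivial stabilizer, $H\neq1$, and $\Psi(A_i)\leq\Psi(H)$.
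\end{description}
Then $\delta(G)=\Phi(w_1,\ldots,w_r)$, that is,
\[
\hat\Xi(\GA)=\Phi(w_1,\ldots,w_r)-n+\frac1{|G|}.
\]
\label{thMain}
\end{theorem}
\Proof
Write $(g,h)$ for the element $gh$, where $g\in L$ and $h\in H$. An edge labeled $x\in X_0$ goes from $(g,h)$ to $(g,hx)$. An edge labeled $x\in X_i$, $i\geq1$, goes from $(g,h)$ to $(gx',h)$, where $x'$ is the copy of $x$ in $A_{hv_i}$. Thus the left cosets of $A_i$ are the sets $gA_{hv_i}\times\{h\}$.

We begin with the left inequality. Take $T$, a finite clique $Q$, and non-empty finite sets $U_i\subseteq A_i$. The groups $A_v$, $v\in Q$, generate their direct product in $L$. Let $P$ be the product of the copies of the $U_i$ in these groups. If $h\in T$ and $hv_i\in Q$, then $P\times\{h\}$ contains $|P|e(U_i)/|U_i|$ edges with labels in $X_i$. The set $P\times T$ also contains $|P|e(T)$ edges with labels in $X_0$. So $e(P\times T)/|P\times T|$ is at least the quotient in (\ref{eqPhi}) with the weights $e(U_i)/|U_i|$. These weights can be taken arbitrarily close to $\delta(A_i)$.

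For the right inequality we use Green's normal form theorem \cite{Gre}. Consider words whose syllables are non-trivial elements of the groups $A_v$. A {\em swap} interchanges two consecutive syllables which belong to adjacent vertices. A word is {\em reduced} if no sequence of swaps brings together two syllables of the same group. The theorem says that every element of $L$ is represented by a reduced word, which is unique up to swaps.

Let $D(g)$ be the set of vertices $v$ such that some reduced word for $g$ ends with a syllable in $A_v$. It has two properties.
\begin{description}
\item[(1)] $D(g)$ is a clique. Indeed, if $v\neq v'$ lie in $D(g)$, then the last $A_v$-syllable and the last $A_{v'}$-syllable occur in both orders. They must have been swapped, so $v$ and $v'$ are adjacent.
\item[(2)] A coset of $A_v$ contains at most one element $g$ with $v\notin D(g)$. Indeed, for such a $g$ and $1\neq a\in A_v$, appending $a$ to a reduced word for $g$ gives a reduced word. So $v\in D(ga)$.
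\end{description}
Let $Q(g)$ be the union of $D(g)$ and the set of all dominating vertices. It is still a clique.

Now let $S\subseteq G$ be finite. We claim that for $i\geq1$ the number of edges of $S$ with labels in $X_i$ is at most
\[
w_i\,|\{(g,h)\in S:hv_i\in Q(g)\}|.
\]
If $v_i$ is dominating, this bound is $\delta(A_i)|S|$ and the claim is clear. Otherwise, consider a coset of $A_i$ which meets $S$ in $m\geq1$ points. It contributes at most $\sigma(A_i)(m-1)$ edges, and by (2) at least $m-1$ of these points satisfy $hv_i\in D(g)$. This proves the claim. With $S_g=\{h:(g,h)\in S\}$ we obtain
\[
e(S)\leq\sum_{g\in L}\Bigl(e(S_g)+\sum_{i=1}^rw_i\,|\{h\in S_g:hv_i\in Q(g)\}|\Bigr)
\leq\Phi(w_1,\ldots,w_r)\,|S|.
\]

Finally, assume the additional conditions. We must show that the quotient in (\ref{eqPhi}) is at most $\delta(G)$ for every pair $T,Q$. If $Q$ meets no orbit of type (c), then only the weights $\delta(A_i)$ occur in the quotient, and the left inequality applies. Otherwise $Q$ is a single vertex in such an orbit $Hv_i$, and the quotient is at most $(e(T)+\sigma(A_i))/|T|$. The subgroup generated by $H$ and $A_i$ is then $H*A_i$.

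Suppose first that $|T|\geq2$. After a translation, $T$ contains $1$ and some $h\neq1$. Let $U\subseteq A_i$ be a finite set containing $1$ and some $a\neq1$, and put
\[
S_m=\{(ah)^ju\tau:\ 0\leq j<m,\ u\in U\setminus\{1\},\ \tau\in T\}.
\]
The listed elements are distinct, by the normal form in $H*A_i$. The set $S_m$ is a union of $m(|U|-1)$ disjoint translates of $T$. It also contains the disjoint sets $(ah)^jU$ for $1\leq j<m$. Therefore
\[
\delta(G)\geq\frac{m(|U|-1)e(T)+(m-1)e(U)}{m(|U|-1)|T|}.
\]
Letting $m\rightarrow\infty$ and taking the supremum over $U$ gives $\delta(G)\geq(e(T)+\sigma(A_i))/|T|$.

If $|T|=1$, we need $\delta(G)\geq\sigma(A_i)$. Given $\epsilon>0$, condition (c) provides $T'\subseteq H$ with $|T'|\geq2$ and $e(T')\geq(\sigma(A_i)-\epsilon)(|T'|-1)$. The previous case, applied to $T'$, gives $\delta(G)\geq\sigma(A_i)-\epsilon$.
\Done

Parts (i) and (ii) of the following corollary recover Theorems 5.3 and 4.1 of \cite{Ros}. In (i) we maximize over all the finite subgroups concerned, instead of selecting one of them as is done there.

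\begin{corollary}
Let all the presentations be reduced.
\begin{description}
\item[(i)] Let $G=G_1*\cdots*G_r$, $r\geq2$, with non-trivial factors and $\Psi(G_1)\geq\cdots\geq\Psi(G_r)$. Then
\[
\Xi(G)=\max\left(\Xi(G_1),\ \max_K\Bigl(\Xi(K)+\frac{\Psi(G_2)}{|K|}\Bigr)\right).
\]
Here $K$ runs over the finite subgroups of $G_1$ generated by subsets of its generators, and $K$ is presented on the generators it contains.
\item[(ii)] If $G=A\wr_YH$ is the restricted wreath product over a transitive $H$-set $Y$, then $\delta(G)=\delta(A)+\delta(H)$. This includes $G=A\times H$.
\item[(iii)] If $G$ is the graph product over a finite graph of non-trivial groups $A_v$ whose generators have infinite order, then $\delta(G)=\max_Q\sum_{v\in Q}\delta(A_v)$, where $Q$ runs over the cliques.
\end{description}
\label{crMain}
\end{corollary}
\Proof
For (i), let $H=G_1$ act freely, with $r-1$ orbits, on a graph without edges. Condition (c) holds, and $\delta(G)=\sup_T(e(T)+\sigma(G_2))/|T|$. Now apply Lemma~\ref{lmAtom} and (\ref{eqXi}). For (ii) take the complete graph on $Y$, and for (iii) take $H=1$.
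\Done

\begin{example}
{\em
By (iii), a right-angled Artin group with $n$ generators and clique number $\omega$ has $\hat\Xi=\omega-n$. So the epimorphism $\Z^2*\Z\rightarrow\Z\times F_2$, whose kernel is non-amenable, does not change $\hat\Xi$.

Without conditions such as (a)--(c), both inequalities in (\ref{eqBounds}) can be strict. Take $H=1$, let $\Gamma$ be a pentagon, and let each $A_i$ have order $2$. The bounds are $2$ and $4$. The Cayley graph is the $5$-regular tessellation by quadrilaterals with its edges doubled. That tessellation has Cheeger constant $\sqrt3$ by \cite{HJL}, so $\delta(G)=5-\sqrt3$. We have no formula covering such cases.
}
\label{exA}
\end{example}

\section{Groups with Two Generators}

We realize the two halves of the interval $[-1,0]$ by different constructions. Let $\{x\}$ be the fractional part of $x$, and let $\|x\|$ be its distance to the nearest integer. The count in the next proof is adapted from Katona's circle argument \cite{Kat}.

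\begin{proposition}
For $0<\gamma\leq1/2$, the torsion-free group
\[
\GA=\langle t,a\mid[a,t^dat^{-d}]=1\mbox{ whenever }\|d\gamma\|<\gamma\rangle
\]
has $\hat\Xi(\GA)=\gamma-1$.
\label{prSturm}
\end{proposition}
\Proof
This is the graph-wreath product with $H=A_1=\Z$, where $\Gamma$ has vertex set $\Z$ and distinct $i,j$ are adjacent when $\|(i-j)\gamma\|<\gamma$. It is an extension of a right-angled Artin group by $\Z$, hence torsion-free. By Theorem~\ref{thMain},
\[
\delta(G)=1+\sup_{I,Q}\frac{|Q\cap I|-1}{|I|},
\]
where $I$ runs over the finite intervals and $Q$ over the cliques.

The set $Q_0=\{q\in\Z:\{q\gamma\}<\gamma\}$ is a clique. It consists of those $q$ with $\lfloor q\gamma\rfloor>\lfloor(q-1)\gamma\rfloor$, so it has exactly $\lfloor N\gamma\rfloor$ points in $[1,N]$. Hence the supremum is at least $\gamma$.

Conversely, let $Q$ be a non-empty clique contained in an interval of $N$ points. Translate it so that $0\in Q\subseteq[0,N-1]$. If $0\neq q\in Q$ then $\|q\gamma\|<\gamma$, so $q$ or $q+1$ belongs to $Q_0\cap[1,N]$. No two consecutive integers lie in $Q$, because $\|\gamma\|=\gamma$. We thus get an injection of $Q\setminus\{0\}$ into $Q_0\cap[1,N]$, and $|Q|-1\leq N\gamma$.
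\Done

For the other half, fix an integer $k\geq3$ and a real number $\theta$ with $0<\theta\leq1/(k-1)$, and put
\[
c=\frac{1+\theta}k .
\]
Consider the Cayley graph of $\Z^2$ with respect to $t=(1,0)$ and $s=(0,1)$. Let $\chi(i,j)=i+\theta j$. A {\em strip} is a set of the form $\{h\in\Z^2:z\leq\chi(h)<z+k\}$ with $z$ real. It has exactly $k$ points in each row.

\begin{lemma}
Every non-empty finite subset $T$ of a strip satisfies $e(T)+1\leq(2-c)|T|$. There are such sets with $e(T)/|T|$ arbitrarily close to $2-c$.
\label{lmStrip}
\end{lemma}
\Proof
For the inequality we may assume that $T$ is connected. Suppose that it meets $m$ rows and $l$ columns, and that $f$ of the rows contain $k$ points of $T$. Then $e(T)\leq2|T|-m-l$. Since $c(k-1)\leq1$ and $ck=1+\theta$, we have $c|T|\leq m+\theta f$. It is therefore enough to show that $l\geq\theta f+1$.

This is clear if $f=0$. Otherwise let $j_1\leq j_2$ be the first and the last of the $f$ full rows. Row $j_1$ has a point in a column $\geq z-\theta j_1+k-1$, and row $j_2$ has a point in a column $<z-\theta j_2+1$. The columns meeting $T$ form an interval, so
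\[
l>\theta(j_2-j_1)+k-1\geq\theta f+k-1-\theta\geq\theta f+1.
\]

For the second claim take the rows $0,\ldots,m-1$ of the strip with $z=0$. Then $|T|=km$ and $l\leq k+\theta m$. Every row and column of $T$ is an interval, so $e(T)=2|T|-m-l$. Now let $m\rightarrow\infty$.
\Done

Let $L$ be the right-angled Artin group with one generator $a_h$ for each edge $(h,h+s)$ of $\Z^2$, in which two generators commute when the two edges lie in a common strip. The group $\Z^2$ acts on $L$ by translation. Define
\[
G_{k,\theta}=\langle t,b\rangle\leq L\rtimes\Z^2,\qquad b=a_0s .
\]
This is a torsion-free group. The form of $b$ is borrowed from the Magnus embedding \cite{Mag}. Cutting a group along the levels of a real character is familiar from the theory of the Bieri--Neumann--Strebel invariant (see \cite{Bro}).

\begin{proposition}
With respect to the generators $t,b$ we have $\hat\Xi(G_{k,\theta})=-c$.
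\label{prStrip}
\end{proposition}
\Proof
Let ${\mathcal G}$ be the graph on $L\times\Z^2$ with the edges
\[
(g,h)\rightarrow(g,h+t),\qquad(g,h)\rightarrow(ga_h,h+s).
\]
These are the right multiplications by $t$ and $b$. So ${\mathcal G}$ is a disjoint union of copies of the Cayley graph of $G_{k,\theta}$, and we may compute the density in ${\mathcal G}$. We have to show that it equals $2-c$. For $W\subseteq\Z^2$, let $L_W$ be the subgroup generated by the $a_h$ with $h,h+s\in W$. It is free abelian if $W$ lies in a strip.

Let $T$ be a finite subset of a strip, and let $P$ be a cube of side $N$ in $L_T$. Then $e(P\times T)\geq(1-1/N)|P|e(T)$. By Lemma~\ref{lmStrip} the density is at least $2-c$.

Now let $S$ be a finite set of vertices of ${\mathcal G}$. Choose a finite $R\subseteq\Z^2$ with $S\subseteq L_R\times R$. We will cut $S$ into pieces along a tree and count the edges of each piece.

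{\em The tree.} Slide a strip across $R$. A point $h\in R$ arrives at time $\chi(h)-k$ and departs at time $\chi(h)$. Perform these events one at a time, in order of time, with departures preceding simultaneous arrivals. We get subsets $\emptyset=W_0,W_1,\ldots,W_q=\emptyset$ of $R$ with the following properties.
\begin{itemize}
\item Each $W_i$ lies in a strip, and the intersection of $R$ with any strip is one of the $W_i$.
\item Each point of $R$ belongs to $W_i$ for an interval of indices $i$.
\item Consecutive sets differ by one point, at which $\chi$ attains its maximum or its minimum on the larger set.
\end{itemize}
Each generator of $L_R$ thus belongs to $L_{W_i}$ for a non-empty interval of indices, and two generators commute by a defining relation exactly when their intervals meet. Comparing presentations, we see that $L_R$ is the amalgam of the chain $L_{W_0},\ldots,L_{W_q}$ over the subgroups $L_{W_i\cap W_{i+1}}$. Its Bass--Serre tree \cite{Ser} has the nodes $(i,gL_{W_i})$, and $(i,gL_{W_i})$ is joined to $(i+1,gL_{W_{i+1}})$ for each $g\in L_R$.

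To the node $(i,gL_{W_i})$ assign the {\em bag} $gL_{W_i}\times W_i$. The nodes whose bags contain a given point of $L_R\times R$ form a non-empty path. The two ends of any edge of $S$ lie in a common bag.

Root the tree at a node with $i=0$, whose bag is empty. For $u\in S$, let $\pi(u)$ be the node nearest the root whose bag contains $u$. If $u,u'$ are the ends of an edge of $S$, then $\pi(u)$ and $\pi(u')$ both lie on the path from the root to a node whose bag contains $u$ and $u'$. Hence the bag of the one farther from the root also contains $u$ and $u'$. Assign the edge to that node.

Fix a node other than the root. Let $B$ be its bag, $Z$ the bag of its parent, and $U=S\cap(B\setminus Z)$. The sets $U$ are the fibers of $\pi$, so they partition $S$. An edge assigned to this node lies in $B$, and has one end in $U$ and the other in $U\cup Z$. It suffices to show that there are at most $(2-c)|U|$ such edges.

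{\em The count at one node.} If $B\subseteq Z$ there is nothing to prove. Otherwise, after a left translation,
\[
B=L_W\times W,\qquad Z=L_{W'}\times W',\qquad W'=W\setminus\{v\},
\]
where $W$ lies in a strip and $\chi$ is extremal on $W$ at $v$. As $\chi(t),\chi(s)>0$, the point $v$ meets at most one $t$-edge and at most one $s$-edge of $W$. If it meets no $s$-edge, then $L_W=L_{W'}$. In that case all the points of $U$ lie over $v$, and each meets at most one edge in $B$. This gives the bound, as $1\leq2-c$.

So suppose that $v$ meets an $s$-edge of $W$, and let $a$ be the corresponding generator. Then $L_W=L_{W'}\times\langle a\rangle$. The part of $B$ over $W'$ splits into the layers $Z_m=a^mL_{W'}\times W'$, $m\in\Z$. Here $Z_0=Z$, and no edge joins two different layers. A point $(g,v)$ with $g\in a^mL_{W'}$ meets at most two edges in $B$. Its $t$-edge, if there is one, leads to $Z_m$. Its $b$-edge leads to $Z_{m+\eta}$, where $\eta=\pm1$. Attach the point to whichever of the indices $m,m+\eta$ has the larger absolute value. This index is never $0$.

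For $m\neq0$, let $U_m$ consist of $U\cap Z_m$ and the points of $U$ over $v$ which are attached to $m$. The sets $U_m$ partition $U$. Each edge that we are counting either lies inside some $U_m$, or leads from a point of $U$ over $v$ to the layer to which that point is not attached. There is at most one edge of the second kind for each such point. So the number of edges is at most
\[
\sum_{m\neq0}\bigl(e(U_m)+f_m\bigr),
\]
where $f_m$ is the number of points of $U_m$ over $v$.

Apply Lemma~\ref{lmLevel} to $U_m$ and the projection ${\mathcal G}\rightarrow\Z^2$. Let $T_1,\ldots,T_l\subseteq W$ be the non-empty sets it produces. Then $f_m\leq l$, and by Lemma~\ref{lmStrip}
\[
e(U_m)+f_m\leq\sum_{j=1}^l\bigl(e(T_j)+1\bigr)\leq(2-c)\sum_{j=1}^l|T_j|=(2-c)|U_m|.
\]
Summing over $m$ completes the proof.
\Done

\begin{theorem}
For every $n\geq2$, the set of values of $\hat\Xi$ on the $n$-generator presentations of infinite groups is exactly $[1-n,0]$. Each value is attained by a torsion-free group whose Cayley graph is simple. Consequently the Cheeger constants of infinite $2n$-regular Cayley graphs fill the interval $[0,2n-2]$.
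\label{thRange}
\end{theorem}
\Proof
No other values occur, by \cite[Proposition~2.3]{Ros}. Let $n=2$. The groups $F_2$ and $\Z^2$ give $-1$ and $0$. Proposition~\ref{prSturm} gives $(-1,-1/2]$. For each $k\geq3$, Proposition~\ref{prStrip} gives $[-1/(k-1),-1/k)$, and the union of these intervals is $[-1/2,0)$. Thus every number in $[1,2]$ is the density of a torsion-free $2$-generator group.

For general $n$, write a given number in $[1,n]$ as $\lambda+j$, where $\lambda\in[1,2]$ and $j$ is an integer with $0\leq j\leq n-2$. Let $G_0$ be one of the groups above with $\delta(G_0)=\lambda$. By Corollary~\ref{crMain}~(iii), the torsion-free group $(G_0\times\Z^j)*F_{n-2-j}$ has density $\lambda+j$. All these groups map onto $\Z^n$ with the generators going to a basis, so their Cayley graphs are simple.
\Done

\section{Finitely Presented Groups}

A real number is {\em lower semi-computable} if it is the supremum of a recursively enumerable set of rationals. It is {\em upper semi-computable} if its negative is lower semi-computable. A presentation is {\em recursive} if its set of relators is recursively enumerable. The analogue of the next proposition for the spectral radius is proved in \cite{BO}.

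\begin{proposition}
If $\GA$ is recursive then $\hat\Xi(\GA)$ is lower semi-computable.
\label{prCE}
\end{proposition}
\Proof
Consider the finite connected directed graphs with edges labeled by $X$ which have two properties. First, at most one edge with a given label enters each vertex, and at most one leaves it. Second, the label of every closed path is trivial in $G$. These graphs can be enumerated, because the second property need only be checked on a basis of the fundamental group.

Each such graph has a label-preserving map to the Cayley graph, and Lemma~\ref{lmLevel} applies to this map. So its ratio of edges to vertices is at most $\delta(G)$. All the finite connected subgraphs of the Cayley graph are on the list. Hence $\delta(G)$ is the supremum of these ratios, and it differs from $\hat\Xi(\GA)$ by a rational number.
\Done

The relators of the groups in Section~4 do not depend monotonically on the real parameter. For the converse we therefore use a third family, in which they do. The compressions in the proof are a standard isoperimetric tool (see \cite{BL}).

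\begin{proposition}
If $c\in(0,1)$ is upper semi-computable, then some infinite group has a recursive presentation with three generators and $\hat\Xi=-c$.
\label{prRec}
\end{proposition}
\Proof
Let ${\mathcal F}$ be the family of finite sets $J\subseteq\Z$ such that
\begin{equation}
|J\cap I|<(1-c)|I|+1\qquad\mbox{for every finite interval }I.
\label{eqFam}
\end{equation}
It is closed under translation and under taking subsets. Only the intervals with both endpoints in $J$ need to be tested, and each test asks whether $c$ is less than a given rational. So ${\mathcal F}$ is recursively enumerable.

Let $M$ be the free abelian group with basis $u_i$, $i\in\Z$. Let $H=M\rtimes\langle t\rangle=\Z\wr\Z$, generated by $t$ and $u_0$. We write $(f,i)$ for $ft^i$. The edges from $(f,i)$ go to $(f,i+1)$ and to $(f+u_i,i)$. Let $\Gamma$ be the graph on $M=H/\langle t\rangle$ in which distinct $f,f'$ are adjacent when $\supp(f-f')\in{\mathcal F}$. Let $G$ be the graph-wreath product with $v_1=0$ and $A_1=\langle a\rangle=\Z$. Its relators are those of $H$, the commutator $[a,t]$, and the commutators $[a,faf^{-1}]$ with $\supp f\in{\mathcal F}$. This presentation is recursive. By Theorem~\ref{thMain},
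\[
\delta(G)=\sup_{T,Q}\frac{e(T)+|\{(f,i)\in T:f\in Q\}|}{|T|},
\]
and we must show that this equals $3-c$.

Let $J=\{i\in[1,N]:\lfloor ci\rfloor=\lfloor c(i-1)\rfloor\}$. An interval $I$ contains more than $c|I|-1$ integers $i$ with $\lfloor ci\rfloor>\lfloor c(i-1)\rfloor$. Hence $J\in{\mathcal F}$. Also $|J|\geq(1-c)N$. Let $Q$ be the clique of vectors supported in $J$ with entries in $[0,N-1]$, and let $T=Q\times[1,N]$. The quotient for this pair is $1+(1-1/N)(1+|J|/N)$. Letting $N\rightarrow\infty$ gives $\delta(G)\geq3-c$.

For the reverse inequality, take any $T$ and $Q$. Let $T_i=\{f:(f,i)\in T\}$, and let $\nu_i$ be the number of lines parallel to $u_i$ which meet $T_i$. Then $e(T)\leq e^*(T)$, where
\[
e^*(T)=\sum_i|T_i\cap T_{i+1}|+\sum_i(|T_i|-\nu_i).
\]
Deleting from $T$ all the points $(f,i)$ with $f\notin Q$ lowers $e^*$ by at most twice their number, and $2\leq3-c$. So it suffices to prove that $e^*(T)\leq(2-c)|T|$ when all the $T_i$ lie in a finite clique $Q$. After a translation by an element of $M$, we may assume that all the coordinates of the points of $Q$ are non-negative.

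The {\em compression} of a set in the direction $u_j$ is defined on each line parallel to $u_j$. If the set has $m$ points on the line, they are replaced by the points of that line with $j$-th coordinate $0,\ldots,m-1$. Apply it simultaneously to $Q$ and to all the $T_i$. It has the following effects.
\begin{itemize}
\item Sizes and inclusions are preserved. Hence $|T_i\cap T_{i+1}|$ does not decrease.
\item $\nu_i$ does not increase. This is clear for $i=j$. For $i\neq j$, consider a plane parallel to $u_i$ and $u_j$, and let $m$ be the largest number of points of $T_i$ on one $u_j$-line in it. After compression $T_i$ meets exactly $m$ of the $u_i$-lines in this plane, and before it met at least $m$.
\item $Q$ remains a clique. Let $f,f'$ belong to the compressed set. The $u_j$-lines through them both meet the original $Q$, and if $f_j\neq f'_j$ then one of these lines meets it at least twice. So we can choose points of the original $Q$ on these lines whose difference has support containing $\supp(f-f')$.
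\end{itemize}
A compression which changes one of the sets lowers the total sum of coordinates. After finitely many steps, therefore, all the sets are closed under lowering a positive coordinate by $1$.

At this stage $0\in Q$, so $\supp f\in{\mathcal F}$ for every $f\in Q$. Moreover $|T_i|-\nu_i$ is the number of $f\in T_i$ with $i\in\supp f$. Split $T$ into maximal segments $\{f\}\times I$, where $I$ is an interval. Such a segment contributes $|I|-1+|I\cap\supp f|$ to $e^*(T)$. By (\ref{eqFam}) this is less than $(2-c)|I|$, as required.
\Done

We now pass to finite presentations while keeping exact control of $\hat\Xi$. By Higman's theorem \cite{Hig}, a finitely generated group with a recursive presentation embeds in a finitely presented group. By \cite{HNN}, the latter can be taken to have two generators. The device of placing generators in widely separated coordinates of a wreath product goes back to \cite{NN}.

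\begin{proposition}
Let $A$ be an infinite group with a recursive presentation on $n$ generators, and let $k\geq1$ be an integer. Then $A$ embeds in a group $G$ which has a finite presentation on $n+5$ generators with
\[
\hat\Xi(G)=\hat\Xi(A)-\frac1k .
\]
\label{prEmb}
\end{proposition}
\Proof
Let $X$ be the generating set of $A$. Embed $A$ in a finitely presented group $K_0=\langle y_3,y_4\rangle$, and let $K=K_0\times F_2$, where $F_2$ is free on $y_1,y_2$. Put $N=5k$ and $G=K^N\rtimes\langle t\rangle$, where $t$ has order $N$ and permutes the coordinates cyclically. This group is finitely presented. Write $g^{[i]}$ for the copy of $g\in K$ in the coordinate $i$ modulo $N$, so that $tg^{[i]}t^{-1}=g^{[i+1]}$. We generate $G$ by
\[
t,\qquad x^{[0]}\ \ (x\in X),\qquad y_j^{[jk]}\ \ (1\leq j\leq4).
\]
The edge labeled $g^{[p]}$ from $(w,t^i)$ goes to $(wg^{[p+i]},t^i)$. We must show that $\delta(G)=\delta(A)+5-1/k$.

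Choose non-empty finite sets $U\subseteq A$ and $P_j\subseteq\langle y_j\rangle$. Let $P\subseteq K^N$ be the product of $U$ in each of the coordinates $0,\ldots,k-1$ and of $P_j$ in each of the coordinates $jk,\ldots,jk+k-1$. For $S=P\times\{1,t,\ldots,t^{k-1}\}$ we have
\[
\frac{e(S)}{|S|}\geq\frac{k-1}k+\frac{e(U)}{|U|}+\sum_{j=1}^4\frac{e(P_j)}{|P_j|},
\]
where $e(P_j)$ is computed in the Cayley graph of the cyclic group $\langle y_j\rangle$. A cyclic group has density $1$, so $\delta(G)\geq\delta(A)+5-1/k$.

Conversely, let $G'$ be the subgroup generated by $t$, $y_1^{[k]}$ and $y_2^{[2k]}$. Sorting the edges by their labels gives
\[
\delta(G)\leq\delta(A)+2+\delta(G').
\]
It remains to prove that $\delta(G')\leq3-1/k$. The group $G'$ is a graph-wreath product with $H=\langle t\rangle$ and infinite cyclic vertex groups. The vertices of $\Gamma$ are the $y_1^{[i]}$ and the $y_2^{[i]}$, and the only non-adjacent pairs are $y_1^{[i]},y_2^{[i]}$. The base vertices are $v_1=y_1^{[k]}$ and $v_2=y_2^{[2k]}$, and condition (a) of Theorem~\ref{thMain} holds.

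A clique cannot contain both $t^{i+k}v_1$ and $t^iv_2$. Hence the numerator in (\ref{eqPhi}) is at most $e(T)+2|T|-d$, where $d$ is the number of $i$ modulo $N$ with $t^i,t^{i+k}\in T$. If $T$ is an arc of $l<N$ points, this is at most $3l-1-\max(0,l-k)\leq(3-1/k)l$. If $T$ is the whole cycle, it equals $2N\leq(3-1/k)N$.
\Done

\begin{theorem}
A real number $\lambda$ equals $\hat\Xi(\GA)$ for some finite presentation of an infinite group if and only if $\lambda\leq0$ and $\lambda$ is lower semi-computable. For $\lambda\geq-1$, eight generators suffice. Equivalently, the Cheeger constants of infinite finitely presented groups are exactly the non-negative upper semi-computable reals.
\label{thFP}
\end{theorem}
\Proof
The conditions are necessary by Proposition~\ref{prCE}. The value $0$ is attained by $\Z$. If $\lambda<0$ is lower semi-computable, write
\[
-\lambda=j+c+\frac1k
\]
with integers $j\geq0$, $k\geq1$ and a real $c>0$ such that $c+1/k\leq1$. Then $c$ is upper semi-computable. Propositions~\ref{prRec} and \ref{prEmb} give a finite presentation $\GA$ with eight generators and $\hat\Xi(\GA)=-c-1/k$. If $\lambda\geq-1$ then $j=0$ and we are done. Otherwise take $G\times F_{j+1}$, for which $\hat\Xi=\lambda$ by Corollary~\ref{crMain}~(ii).
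\Done

For example, there is a finitely presented group whose Cheeger constant is $\pi/2$, and there is one whose Cheeger constant is not a computable number. We do not know whether every lower semi-computable number in $[-1,0]$ is attained by a finite presentation with only two generators.

\end{document}
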